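\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}^1}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\Sub}{\operatorname{\mathsf{Sub}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
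\newcommand{\cT}{\mathcal{T}}
\newcommand{\aff}[1]{\widetilde{\mathbf{#1}}}
\newcommand{\Star}{\mathbf{T}_{4,4,4}}
\newcommand{\gp}{\rightsquigarrow}

\begin{document}
\title{Lengths of maximal green sequences for tame and wild hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove one formula for the maximal length of maximal green sequences of all tame hereditary algebras, including the non-simply-laced ones. In the wild case we show that no maximal length need exist: the star with three arms of length three has maximal green sequences of every length $\ge 10$. Hence an acyclic quiver can have infinitely many maximal green sequences. Moreover, one source mutation can turn a finite maximal length into an infinite one.
\end{abstract}
\maketitle

\section{Introduction}
The notion of a maximal green sequence is due to Keller \cite{Ke}. For a hereditary algebra, these sequences are the finite maximal chains of torsion classes \cite{DK}. Br\"ustle--Dupont--P\'erotin proved that their number is finite for Dynkin quivers, extended Dynkin quivers and acyclic quivers with three vertices \cite{BDP}. Br\"ustle--Hermes--Igusa--Todorov proved the same for valued quivers mutation equivalent to tame ones \cite{BHIT}. Finiteness in general is recorded as a conjecture in the introduction of \cite{HI}.

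\subsection{Known results on lengths}
For a hereditary algebra $A$, let $\cL(A)$ be the set of lengths of its maximal green sequences, and put $\ell(A):=\sup\cL(A)$. For $A=KQ$ we also write $\cL(Q)$ and $\ell(Q)$. The least element of $\cL(Q)$ is $\#Q_0$, and the no gap conjecture of \cite{BDP} predicts that $\cL(Q)$ is an interval. The following is known.

\begin{theorem}\label{known}
\begin{enumerate}[{\rm (1)}]
\item If $Q$ is a Dynkin quiver, then $\ell(Q)$ is the number of positive roots \cite{BDP}.
\item If $Q$ is of type $\aff A_{a,b}$, then $\ell(Q)=\binom{a+b}2+ab$ \cite{ApIg}.
\item If $Q$ is of type $\aff D_n$, $\aff E_6$, $\aff E_7$, $\aff E_8$, then $\ell(Q)=2n^2-2n-2$, $78$, $159$, $390$, respectively \cite{KN}.
\item In all these cases $\cL(Q)$ is an interval \cite{GM,HI}.
\end{enumerate}
\end{theorem}

Statement (3) is the main theorem of Kase--Nakashima. Their proof goes type by type and uses a computer for $\aff E_{6,7,8}$.

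\subsection{Aim of this paper}
Kase--Nakashima ask what happens for an arbitrary acyclic quiver $Q$.

\begin{question}[{\cite[Question 1.3]{KN}}]\label{question}
{\rm (1)} Is $\ell(Q)$ invariant under mutation at sinks and sources? {\rm (2)} Which value does $\ell(Q)$ take?
\end{question}

We answer both parts for all tame hereditary algebras, and we show that both invariance and finiteness fail in the wild case. Let $\Star$ be the tree with ten vertices formed by a center and three arms of three vertices each. A full subquiver is {\bf convex} if it contains every path between two of its vertices.

\begin{maintheorem*}
\begin{enumerate}[{\rm (1)}]
\item Let $A$ be a connected tame hereditary algebra over any field. Let $\Phi$ be the finite root system whose affine Weyl group is the Weyl group of $A$, and let $\partial$ be the defect, normalized as in Section \ref{sec:tame}. Then
\[
\ell(A)=\sum_{\alpha\in\Phi^+}\bigl(1+|\partial(\alpha)|\bigr).
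\]
This number is invariant under sink and source mutations. According to the type of the Weyl group, it is as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
\aff A_{a,b}&\aff B_n&\aff C_n&\aff D_n&\aff E_6&\aff E_7&\aff E_8&\aff F_4&\aff G_2\\ \hline
\binom{a+b}2+ab&2n^2-1&\frac12n(3n+1)&2n^2-2n-2&78&159&390&54&12\\ \hline
\end{array}
\]
\item Let $Q$ be an acyclic quiver having some orientation of $\Star$ as a convex full subquiver. Then
\[
\cL(Q)=\{\ell\in\Z\mid \ell\ge\#Q_0\}.
\]
In particular, $Q$ has infinitely many maximal green sequences, and it satisfies the no gap conjecture.
\item There is an acyclic quiver $Q$ with eleven vertices and a source $c$ such that $\ell(Q)=35$ and $\ell(\mu_cQ)=\infty$.
\end{enumerate}
\end{maintheorem*}

Part (1) contains Theorem \ref{known}\,(2) and (3), and its proof needs no computer. We also find all sets of bricks that occur in sequences of maximal length (Theorem \ref{thm:tame}), which was done in \cite{ApIg} for type $\aff A$. The idea of controlling a whole sequence by one preprojective and one preinjective module appears in \cite[Section 9.2]{KN}; see also the regular clusters of \cite{HI}. The new point is a choice of these two modules for which the count is governed by a Weyl group conjugate of $\partial$.

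For part (2) we find a tilting module $T$ and a green path from $T$ to $\tau T$, up to a rotation of the arms. Such a path can be repeated any number of times. We obtain $T$ as the Bongartz completion of a regular module, a method that goes back to Ringel \cite{Ri}.

\begin{remark}
Every subtree of a tree is convex. Thus part (2) applies to all orientations of all trees except the lobsters, that is, the trees whose vertices all lie within distance two of one path. We do not decide Question \ref{question} for wild lobsters, and we do not classify the acyclic quivers with $\ell(Q)<\infty$.
\end{remark}

\subsection*{Notations}
\begin{itemize}
\item[1.] Algebras and modules are finite dimensional over a field $K$. Modules over $KQ$ are representations of $Q$, and modules are counted up to isomorphism.
\item[2.] $S_v$, $P_v$, $I_v$ are the simple, projective and injective modules at a vertex $v$, and $\tau$ is the Auslander--Reiten translation. The class of $E$ in the Grothendieck group is $[E]$.
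\item[3.] A {\bf brick} is a module whose endomorphism ring is a division ring. A module $E$ is {\bf rigid} if $\Ext(E,E)=0$.
\item[4.] $\Fac E$ (resp.\ $\Sub E$) consists of the quotients (resp.\ submodules) of finite direct sums of copies of $E$.
\end{itemize}

\section{Preliminary}
In this section, we collect the known results that we need. The algebra $A$ is always hereditary.

\subsection{Maximal green sequences and bricks}
\begin{definition}
A sequence $(B_1,\dots,B_m)$ of bricks is {\bf orthogonal} if $\Hom(B_j,B_i)=0$ for all $i<j$. An orthogonal sequence in a full subcategory $\cE\subseteq\mod A$ is an {\bf HN sequence} of $\cE$ if every $E\in\cE$ has a filtration
\[
E=E^1\supseteq E^2\supseteq\dots\supseteq E^{m+1}=0,\qquad E^k/E^{k+1}\in\add B_k.
\]
\end{definition}

We use the following form of Igusa's theorem, with his order reversed.

\begin{theorem}[{\cite[Theorem C]{Ig}}, see also \cite{DK}]\label{igusa}
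For a sequence $(B_1,\dots,B_\ell)$ of bricks, the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item It is an HN sequence of $\mod A$.
\item It is orthogonal, and no brick can be inserted without destroying orthogonality.
\end{enumerate}
The terms of such a sequence are rigid. These sequences are in length-preserving bijection with the maximal green sequences of the exchange matrix of $A$. They are also in bijection with the paths from $\mod A$ to $0$ in the Hasse quiver of functorially finite torsion classes, the $k$-th class being generated by $B_{k+1},\dots,B_\ell$.
\end{theorem}

We identify these three kinds of objects. By (a), every simple module is a term of every maximal green sequence. The next two lemmas are standard.

\begin{lemma}\label{rescale}
If the diagram of the exchange matrix $(b_{ij})$ of $A$ is a tree, then $\cL(A)$ depends only on the signs of the $b_{ij}$ and on the products $b_{ij}b_{ji}$.
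\end{lemma}
\begin{proof}
Two matrices with the same such data are conjugate by a positive real diagonal matrix $H$. Conjugating both square blocks of a framed exchange matrix by $H$ fixes the identity block, preserves signs and commutes with mutation.
\end{proof}

\begin{lemma}\label{concat}
Let $Q$ be an acyclic quiver.
\begin{enumerate}[{\rm (1)}]
\item Let $Q_0=J_1\sqcup J_2$, with no arrow from $J_2$ to $J_1$. A maximal green sequence of $Q|_{J_1}$ followed by one of $Q|_{J_2}$ is a maximal green sequence of $Q$.
\item If $Q'$ is a convex full subquiver, then $\cL(Q')+(\#Q_0-\#Q'_0)\subseteq\cL(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Every module has a submodule supported on $J_2$ with quotient supported on $J_1$, so Theorem \ref{igusa}\,(a) applies.

(2). Order the vertices so that all arrows go forward and $Q'_0$ is an interval. Then apply (1) repeatedly.
\end{proof}

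\subsection{Silting objects}\label{sec:silt}
The basic silting objects of $D^b(\mod A)$ form a poset, with $T\ge T'$ if $\Hom(T,T'[i])=0$ for all $i>0$ \cite{AI}. We write $T\gp T'$ for a path from $T$ to $T'$ in its Hasse quiver. Triangle autoequivalences send paths to paths.

The interval $[A[1],A]$ is isomorphic to the poset of functorially finite torsion classes, via $T\mapsto\Fac H^0(T)$ \cite{AIR}. Hence maximal green sequences are the paths $A\gp A[1]$. Likewise, if $\Sigma$ is a tilting object with hereditary endomorphism algebra $A'$, then the paths $\Sigma\gp\Sigma[1]$ are the maximal green sequences of $A'$.

We also use the following two facts.
\begin{itemize}
\item[(S1)] If $M$ is rigid, then $(\{E\mid\Ext(M,E)=0\},\,\Sub\tau M)$ is a torsion pair. Its torsion class is $\Fac T$ for a tilting module $T$, the {\bf Bongartz completion} of $M$ \cite{AIR}.
\item[(S2)] A torsion class covered by a functorially finite torsion class is functorially finite \cite[Theorem 3.1]{DIJ}.
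\end{itemize}

\subsection{Tame hereditary algebras}\label{sec:tame}
Let $A$ be connected and tame, with vertices $0,1,\dots,n$. Every affine diagram other than a simply-laced cycle is a tree. By Theorem \ref{igusa} and Lemma \ref{rescale}, we may therefore replace $A$ by a species over a finite field whose root system is untwisted affine. Then the real roots are the vectors $\alpha+k\delta$ with $\alpha\in\Phi$ and $k\in\Z$. Here $\Phi$ is the finite root system on the vertices $1,\dots,n$, the null root $\delta$ has $\delta_0=1$, and $[S_0]$ is a long root.

Put $d:=\dim_K\End(S_0)$ and
\[
\langle E,F\rangle:=\tfrac1d\bigl(\dim_K\Hom(E,F)-\dim_K\Ext(E,F)\bigr),\qquad
\partial:=\langle\delta,-\rangle=-\langle-,\delta\rangle .
\]
A real root $\beta$ satisfies $\langle\beta,\beta\rangle\le1$, with equality exactly when it is long. The following facts are in \cite{DR}; for (T1) see also \cite{Hu}.
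\begin{itemize}
\item[(T1)] The class of an indecomposable module is a positive real root or a multiple of $\delta$. Every positive real root is the class of exactly one indecomposable module.
\item[(T2)] An indecomposable module is preprojective, regular or preinjective according as its defect is negative, zero or positive. In this order, there is no nonzero $\Hom$ from a later class to an earlier one, and no nonzero $\Ext$ from an earlier class to a later one. Indecomposable preprojective and preinjective modules are rigid bricks, and lie on no cycle of nonzero non-isomorphisms between indecomposables. If $E,F$ are indecomposable and one of them is not regular, then $\Hom(E,F)=0$ or $\Ext(E,F)=0$.
\item[(T3)] The regular modules form an abelian category, which is a direct sum of infinitely many uniserial tubes. The ranks $p_i$ of the tubes satisfy $\sum_i(p_i-1)=n-1$. The classes of the simple objects of a tube add up to a positive multiple of $\delta$.
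\end{itemize}

\section{Key tools}
In this section, we prove three lemmas that produce paths in the Hasse quiver. They are used for Main Theorem (2).

\begin{lemma}\label{interval}
Let $(\cT,\cF)$ and $(\cT',\cF')$ be torsion pairs with $\cT\supseteq\cT'$ and $\cT$ functorially finite. If $\cT\cap\cF'$ has an HN sequence $(B_1,\dots,B_m)$, then the Hasse quiver of functorially finite torsion classes contains a path of length $m$ from $\cT$ to $\cT'$.
\end{lemma}
\begin{proof}
Consider the torsion classes $\cT_k:=\{E\in\cT\mid\Hom(E,B_1\oplus\dots\oplus B_k)=0\}$. Every $E\in\cT$ has a filtration whose factors, from the top, lie in $\add B_1,\dots,\add B_m,\cT'$. We have $E\in\cT_k$ if and only if the first $k$ factors vanish. Thus $\cT_0=\cT$, $\cT_m=\cT'$ and $B_k\in\cT_{k-1}\setminus\cT_k$.

Every object of $\cT_{k-1}\setminus\cT_k$ has $B_k$ as a quotient, and $B_k$ together with $\cT_k$ generates $\cT_{k-1}$. So $\cT_{k-1}$ covers $\cT_k$, and we conclude by (S2).
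\end{proof}

A {\bf system} is a vector space $W$ with a list of subspaces $W_1,\dots,W_r$. Morphisms are linear maps respecting the subspaces. A sequence of systems is exact if it is exact on $W$ and on each $W_s$. Every subspace $W'\subseteq W$ gives a short exact sequence of systems, by taking intersections with $W'$ and images in $W/W'$. For $\epsilon\in\{0,1\}^r$, let $K_\epsilon$ be the system with $W=K$ and $\dim W_s=\epsilon_s$.

\begin{lemma}\label{lex}
The systems $K_\epsilon$, in increasing lexicographic order, form an HN sequence of the category of systems. The filtration of a system $W$ can be chosen so that each $K_\epsilon$ occurring in it has the following properties.
\begin{enumerate}[{\rm (1)}]
\item If $W_s\subseteq W_t$, then $\epsilon_s\le\epsilon_t$. If $W_s=0$, then $\epsilon_s=0$. If $W_s=W$, then $\epsilon_s=1$.
\item Suppose that $W_1,\dots,W_s$ are spanned by subsets of one basis of $W$. Then some basis vector lies in exactly those $W_t$ $(t\le s)$ with $\epsilon_t=1$.
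\end{enumerate}
\end{lemma}
\begin{proof}
A nonzero map $K_\epsilon\to K_{\epsilon'}$ exists only if $\epsilon\le\epsilon'$ in every coordinate, which gives orthogonality. Cut $W$ into the subsystem on $W_1$ and the quotient system on $W/W_1$. Cut each of these two pieces along its second subspace, and continue. After $r$ steps we have the required filtration. Each cut preserves the relations in (1), and the first $s$ cuts only partition the basis in (2).
\end{proof}

\begin{lemma}\label{E7}
Let $\cC_7$ be the category of vector spaces with three flags, consisting of one, two and three subspaces. Then $\cC_7$ has HN sequences of all lengths $24,25,\dots,53$.
\end{lemma}
\begin{proof}
Orient $\mathbf E_7$ towards its branch vertex. Then $\cC_7$ is the torsion-free class whose torsion class $\cT'$ consists of the modules vanishing at that vertex. Lemma \ref{lex} gives an HN sequence of length $2\cdot3\cdot4=24$. The $63-(1+3+6)=53$ indecomposables of $\cC_7$, ordered compatibly with the Auslander--Reiten quiver, give one of length $53$.

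By Lemma \ref{interval} we get paths of these two lengths from the whole module category to $\cT'$. For a Dynkin quiver, any two such paths are related by deformations across squares and pentagons (\cite[Section 2.2]{HI}, following \cite{GM}). Each deformation changes the length by at most one, so all intermediate lengths occur. Finally, any such path extends to a maximal green sequence, whose initial segment is an HN sequence of $\cC_7$ by Theorem \ref{igusa}.
\end{proof}

\section{A proof of Main Theorem (1): the tame case}
In this section, $A$ is as in Section \ref{sec:tame}, and $\ell_0:=\sum_{\alpha\in\Phi^+}(1+|\partial(\alpha)|)$. For modules $U$ and $V$ we put
\[
\cB(U,V):=\{E\text{ indecomposable}\mid\Hom(U,E)=0\text{ or }\Hom(E,V)=0\}.
\]
We call $(U,V)$ a {\bf Kronecker pair} if $U$ and $V$ are indecomposable, $[U]+[V]=\delta$ and $\langle V,V\rangle=\partial(V)=1$. We prove the following more precise statement.

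\begin{theorem}\label{thm:tame}
We have $\ell(A)=\ell_0$. The sets of terms of the maximal green sequences of length $\ell_0$ are exactly the sets $\cB(U,V)$ for Kronecker pairs $(U,V)$.
\end{theorem}

\subsection{Counting $\cB(U,V)$}
\begin{lemma}\label{pair}
Kronecker pairs exist. For each of them, $U$ is preprojective, $V$ is preinjective, $\Hom(U,V)=0$, and the functions $\langle U,-\rangle$, $\langle-,V\rangle$ and $\partial$ take integer values.
\end{lemma}
\begin{proof}
The class $[I_0]$ is a long root of defect $\delta_0=1$. Take the largest $k$ for which the root $\beta=[I_0]-k\delta$ is positive. Then $\delta-\beta$ is also a positive root, and (T1) gives a Kronecker pair.

For any Kronecker pair, $\partial(U)=-1$ and $\langle U,V\rangle=\partial(V)-\langle V,V\rangle=0$. So $\Hom(U,V)=0$ by (T2). Since $U$ and $V$ are rigid bricks with long classes, $\End(U)$ and $\End(V)$ are division rings of dimension $d$. Hence $\langle U,-\rangle$, $\langle V,-\rangle$ and $\langle-,V\rangle$ are integer valued. So is $\partial=\langle U,-\rangle+\langle V,-\rangle$.
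\end{proof}

\begin{proposition}\label{count}
Let $B$ be indecomposable preprojective, $U=B^m$ with $m\ge1$, and $V$ preinjective. Assume $\Hom(U,V)=0$ and $[U]+[V]=r\delta$. Then $\#\cB(U,V)\le\ell_0$. Equality holds for Kronecker pairs. Conversely, if equality holds, then $\cB(U,V)=\cB(B,V')$ for a Kronecker pair $(B,V')$.
\end{proposition}
\begin{proof}
Put $c:=-\partial(U)=\partial(V)>0$, and
\[
f:=\langle U,-\rangle/c,\qquad g:=\langle-,V\rangle/c.
\]
Then $f(\delta)=g(\delta)=1$.

Let $E\in\cB(U,V)$, so that $f(E)\le0$ or $g(E)\le0$. By (T2), $f(E)<0$ forces $E$ to be preprojective, and $g(E)<0$ forces $E$ to be preinjective. So these two cannot hold together, and
\begin{equation}\label{sep}
f(E)g(E)\le0 .
\end{equation}
If $V$ is indecomposable, the last statement of (T2) shows conversely that every indecomposable $E$ satisfying \eqref{sep} lies in $\cB(U,V)$.

No nonzero multiple of $\delta$ satisfies \eqref{sep}. Up to sign, each real root is uniquely of the form $\alpha+k\delta$ with $\alpha\in\Phi^+$ and $k\in\Z$. By (T1),
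\begin{equation}\label{hyper}
\#\cB(U,V)\le\sum_{\alpha\in\Phi^+}\#\{k\in\Z\mid(f(\alpha)+k)(g(\alpha)+k)\le0\}
\le\sum_{\alpha\in\Phi^+}\bigl(1+|(f-g)(\alpha)|\bigr).
\end{equation}
For a Kronecker pair we have $c=1$, and $f,g$ are integer valued. Both inequalities are then equalities.

We now compute $f-g$. Since $\langle U,V\rangle=0$, we have $\langle U,U\rangle=r\langle U,\delta\rangle$, that is,
\begin{equation}\label{mult}
m\langle B,B\rangle=-r\,\partial(B).
\end{equation}
Let $(x,y):=\langle x,y\rangle+\langle y,x\rangle$, and let $s(x):=x-\frac{(B,x)}{\langle B,B\rangle}[B]$ be the reflection in $[B]$. Using $[V]=r\delta-[U]$ and \eqref{mult}, we get
\[
c\,(f-g)(x)=m(B,x)+r\,\partial(x)=r\,\partial(s(x)).
\]
Therefore
\[
f-g=t\cdot\partial\circ s,\qquad t:=\frac rc=\frac{\langle B,B\rangle}{\partial(B)^2}.
\]
We have $t\le1$, because $\langle B,B\rangle\le1$ and $\partial(B)$ is a nonzero integer. The reflection $s$ permutes $\Phi$ modulo $\delta$. So the right side of \eqref{hyper} equals
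\[
\sum_{\alpha\in\Phi^+}\bigl(1+t\,|\partial(\alpha)|\bigr)\le\ell_0 .
\]
For a Kronecker pair $t=1$, so equality holds throughout.

Suppose that $\#\cB(U,V)=\ell_0$. Then $t=1$, so $\langle B,B\rangle=1$, $\partial(B)=-1$ and $m=r$. Thus $[V]=r(\delta-[B])$, and the positive root $\delta-[B]$ gives a Kronecker pair $(B,V')$ with the same functions $f$ and $g$. By \eqref{sep} we have $\cB(U,V)\subseteq\cB(B,V')$, and both sets have $\ell_0$ elements.
\end{proof}

\subsection{A proof of the inequality $\ell(A)\le\ell_0$}
Let $(B_1,\dots,B_\ell)$ be a maximal green sequence. Choose a simple regular module $R$ in a tube of rank one. Its class is a multiple of $\delta$, and it is not rigid. Its proper submodules are preprojective, and its proper quotients are preinjective.

Let $U=B_k^m$ be the smallest nonzero term of the filtration of $R$, and put $V:=R/U$. Since $B_k$ is rigid, $U\ne R$. The module $V$ is filtered by the $B_i$ with $i<k$. By orthogonality,
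\[
\Hom(U,B_j)=0\quad(j<k),\qquad\Hom(B_j,V)=0\quad(j\ge k).
\]
In particular $\Hom(U,V)=0$, and every $B_j$ lies in $\cB(U,V)$. By Proposition \ref{count}, $\ell\le\ell_0$. If $\ell=\ell_0$, then the set of terms is the set attached to a Kronecker pair.

\subsection{Construction of a maximal green sequence with length $\ell_0$}
Let $(U,V)$ be a Kronecker pair. We arrange the $\ell_0$ elements of $\cB(U,V)$ in blocks
\begin{equation}\label{order}
\mathcal P,\quad\mathcal R_-,\quad V,\quad U,\quad\mathcal R_+,\quad\mathcal I .
\end{equation}
Here $\mathcal P$ consists of the preprojective elements other than $U$, and $\mathcal I$ of the preinjective elements other than $V$. The block $\mathcal R_-$ consists of the regular elements $E$ with $\Hom(U,E)=0$, and $\mathcal R_+$ of the remaining regular elements.

\begin{lemma}
The elements of $\cB(U,V)$ are bricks, and the blocks in \eqref{order} can be ordered internally so that the whole sequence is orthogonal.
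\end{lemma}
\begin{proof}
For regular $E$, put $u(E):=\langle U,E\rangle\ge0$. This function is additive along regular composition series, and it vanishes exactly when $\Hom(U,E)=0$. Moreover
\[
\langle E,V\rangle=-\langle E,U\rangle=u(\tau E).
\]
So $E\in\mathcal R_-$ means $u(E)=0$, and $E\in\mathcal R_+$ means $u(E)>0=u(\tau E)$.

By (T3), each tube has a simple object $S^*$ with $u(S^*)>0$. In this tube, the elements of $\mathcal R_-$ omit the composition factor $S^*$, and those of $\mathcal R_+$ omit $\tau^{-1}S^*$. The indecomposables of a tube that omit a fixed simple object are the indecomposables of a category of linear type $\mathbf A$. Hence they are bricks, and can be put in orthogonal order. For $\mathcal P$ and $\mathcal I$ the same holds by (T2).

It remains to exclude maps from a later block to an earlier one. By (T2), Lemma \ref{pair} and the definition of $\mathcal R_\pm$, only three cases are left.

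Let $E\in\mathcal P$ and suppose $\Hom(U,E)\ne0$. Then $\Hom(E,V)=0$, so $\langle E,V\rangle=0$ and $\langle E,U\rangle=\langle E,\delta\rangle>0$. This gives a cycle $U\to E\to U$, contrary to (T2). Dually, $\Hom(E,V)=0$ for $E\in\mathcal I$.

Finally let $E\in\mathcal R_+$, with regular composition factors $S,\tau S,\dots,\tau^{k-1}S$ from the top. From $u(\tau E)=0$ we get $u(\tau^jS)=0$ for $1\le j\le k$, and so $u(S)>0$. The image of a nonzero map from $E$ to a regular module $E'$ has regular top $S$. Hence $u(E')>0$, and $E'\notin\mathcal R_-$.
\end{proof}

Suppose that a brick $E$ can be inserted into this sequence. Since $V$ precedes $U$, the new term comes before $U$ or after $V$. So $E\in\cB(U,V)$, and $E$ occurs twice, which contradicts orthogonality. By Theorem \ref{igusa}\,(b), the sequence is a maximal green sequence. This proves Theorem \ref{thm:tame}.

\subsection{The values of $\ell_0$}
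By (T1) and (T3), the roots of $\Phi$ with defect zero form a system of type $\prod_i\mathbf A_{p_i-1}$, of rank $n-1$. The function $\partial$ is integer valued, and takes the value $1$ on a long root. So its dominant Weyl group conjugate is a fundamental coweight $\omega_k^\vee$. The simple root $\alpha_k$ is long, since the coefficient of a short simple root in a long root is never $1$. Hence $\sum_{\alpha\in\Phi^+}|\partial(\alpha)|$ is the coefficient $c_k$ of $\alpha_k$ in the sum of the positive roots.

In each non-simply-laced type, exactly one long node has a complement that is a product of diagrams of type $\mathbf A$. In the simply-laced types, the tubular types $(a,b)$, $(2,2,n-2)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ determine $k$ up to symmetry. The plates of \cite{Bou} now give the following.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c||c|c|c|c|c|c|c|c|c|}
\hline
&\aff A_{a,b}&\aff B_n&\aff C_n&\aff D_n&\aff E_6&\aff E_7&\aff E_8&\aff F_4&\aff G_2\\ \hline
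k&a&n-1&n&n-2&4&4&4&2&2\\ \hline
\#\Phi^+&\binom{a+b}2&n^2&n^2&n(n-1)&36&63&120&24&6\\ \hline
c_k&ab&n^2-1&\frac12n(n+1)&(n-2)(n+1)&42&96&270&30&6\\ \hline
\end{array}
\]
Adding the last two rows gives the table in the introduction. Sink and source mutations preserve the type, including the pair $\{a,b\}$. This completes the proof of Main Theorem (1).

\section{A proof of Main Theorem (2): the case $\Star$}
In this section, we construct arbitrarily long maximal green sequences. By Theorem \ref{igusa}, we may assume that $K$ is algebraically closed.

\subsection{Settings}
Let $A$ be the path algebra of the quiver with vertices $0$ and $ij$ $(1\le i,j\le3)$, and arrows
\[
i3\longrightarrow i2\longrightarrow i1\longrightarrow0\qquad(i=1,2,3).
\]
We write dimension vectors as $(x_0;x_{11},x_{12},x_{13};x_{21},x_{22},x_{23};x_{31},x_{32},x_{33})$. Let $\sigma$ be the rotation of the arms given by $(\sigma E)_{ij}=E_{i-1,j}$, with $i$ taken modulo $3$. It commutes with $\tau$, and we put $\rho:=\sigma\tau$.

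\subsubsection*{Slices}
Let $k$ be an integer function on the vertices such that $k(v)-k(w)\in\{0,1\}$ for each arrow $v\to w$. Put $\Sigma_k:=\bigoplus_v\tau^{k(v)}P_v\in D^b(\mod A)$ and $|k|:=\sum_vk(v)$. This is a tilting object. Its endomorphism algebra is the path algebra of the orientation obtained by reversing the arrows with $k(v)\ne k(w)$. If $k\ge k'$ pointwise, then successive APR tilts give a path
\begin{equation}\label{slices}
\Sigma_k\gp\Sigma_{k'}\quad\text{of length }|k|-|k'|.
\end{equation}
Define $h(0):=0$ and $h(ij):=j$, so that $|h|=18$. Every orientation of $\Star$ arises from some $k$ with $0\le k\le h$.

\subsubsection*{Configurations}
Let $\cC$ be the category of modules in which all arrows act injectively. We regard $E\in\cC$ as a system, consisting of the space $E_0$ and three flags $E_{i1}\supseteq E_{i2}\supseteq E_{i3}$. For $a\in\{0,1,2,3\}^3$, let $L(a)\in\cC$ be given by $L(a)_0=K$, and $L(a)_{ij}=K$ exactly for $j\le a_i$.

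The category $\cC$ is the torsion-free class corresponding to the torsion class $\{E\mid E_0=0\}$. The silting object of this torsion pair is $\Sigma_h[1]$. Indeed, $\Sigma_h[1]=P_0[1]\oplus\bigoplus_{i,j}\tau^{j-1}I_{ij}$, and the $\tau^{j-1}I_{ij}$ are the indecomposable projective representations of the three arms.

\subsubsection*{The tilting module $T$}
Put $m=(m_1,m_2,m_3):=(3,2,1)$ and $M:=L(m)$. For a module $E$ we write
\[
U_1:=E_{13},\qquad U_2:=E_{22},\qquad U_3:=E_{31}.
\]
The resolution $0\to P_0^2\to P_{13}\oplus P_{22}\oplus P_{31}\to M\to0$ shows that
\begin{equation}\label{ext}
\Ext(M,E)=\operatorname{Coker}\bigl(U_1\oplus U_2\oplus U_3\to E_0^3/\text{diagonal}\bigr).
\end{equation}
In particular, $M$ is rigid. The resolution also shows that $N:=\tau M$ is the following object of $\cC$. We have $N_0=K^2$, and there are three distinct lines $D_1,D_2,D_3\subset K^2$ with
\[
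N_{ij}=K^2\quad(j<m_i),\qquad N_{ij}=D_i\quad(j\ge m_i).
\]
Let $T$ be the Bongartz completion of $M$. Its torsion pair is $\cT=\{E\mid\Ext(M,E)=0\}$ and $\cF=\Sub N$.

Every vector space with three subspaces is a direct sum of one-dimensional systems and copies of $(K^2;D_1,D_2,D_3)$, by the classification for $\mathbf D_4$. Evaluating \eqref{ext} on these summands gives the following criterion.
\begin{itemize}
\item[$(*)$] An object $E\in\cC$ lies in $\cT$ if and only if $E_0$ has a basis such that each $U_i$ is spanned by a subset of it, and each basis vector lies in at least two of the $U_i$.
\end{itemize}
We say that $L(a)$ has {\bf level} $\#\{i\mid a_i\ge m_i\}$. The numbers of modules $L(a)$ of level $0,1,2,3$ are $6,26,26,6$.

\begin{proposition}\label{three}
There are
\begin{enumerate}[{\rm (1)}]
\item paths $\omega^{(1)}:A\gp T$ of all lengths $68,\dots,97$;
\item a path $\omega^{(2)}:T\gp\rho T$ of length $41$;
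\item paths $\omega^{(3)}:T\gp\Sigma_h[1]$ of all lengths $32,\dots,61$.
\end{enumerate}
\end{proposition}

In each case we construct an HN sequence and apply Lemma \ref{interval}. Whenever we apply Lemma \ref{lex} to objects of $\cC$, we list $U_1,U_2,U_3$ before the other six subspaces.

\subsection{Construction of $\omega^{(1)}$}
We need HN sequences of $\cF$. Let $E\subseteq N\otimes Y$, where $Y$ is a vector space. Write $U_i=D_i\otimes Y_i$, and put $Z:=Y_1\cap Y_2\cap Y_3$. Let $E'$ be the subsystem of $E$ on $K^2\otimes Z$.

In $E/E'$, the sum $U_1+U_2+U_3$ is direct. To see this, choose $v_i$ spanning $D_i$ with $v_1+v_2+v_3=0$. If $y_i\in Y_i$ and $\sum v_i\otimes y_i\in K^2\otimes Z$, then the $y_i$ are congruent modulo $Z$, so they all lie in $Z$. By Lemma \ref{lex}, $E/E'$ is filtered in lexicographic order by the $32$ modules $L(a)$ of level at most $1$. Each of these embeds in $N$.

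The submodule $E'$ has the form $F(Z)$, where $F(Z)_0=K^2\otimes Z$ and
\[
F(Z)_{ij}=
\begin{cases}
D_i\otimes Z+K^2\otimes Z_{ij}&(j<m_i),\\
D_i\otimes Z&(j=m_i),\\
D_i\otimes Z_{ij}&(j>m_i),
\end{cases}
\]
for subspaces $Z_{11}\supseteq Z_{12}$, $Z_{21}$, $Z_{23}$, $Z_{32}\supseteq Z_{33}$ of $Z$. The functor $F$ on such systems is exact and takes values in $\cF$. It is fully faithful, since a linear map respecting the three subspaces $D_i\otimes Z$ has the form $1\otimes\varphi$. By Lemma \ref{lex}, its image has an HN sequence of $3\cdot2\cdot2\cdot3=36$ bricks.

The space $F(Z)_0$ is the sum of any two of its subspaces $U_i$. So $F(Z)$ has no nonzero map to a module $L(a)$ of level at most $1$. Hence the $32$ bricks followed by the $36$ bricks form an HN sequence of $\cF$, of length $68$.

Take the order $U_1,U_2,U_3$ in Lemma \ref{lex}. Then the first $24$ terms are the $L(a)$ with $a_1\le2$ and $a_2\le1$. The modules filtered by them are the objects of $\cC$ with $U_1=U_2=0$, and these form an exact category equivalent to $\cC_7$. We may replace this block by any HN sequence of that category. Orthogonality is preserved, because the new terms are filtered by the old ones. Lemma \ref{E7} now gives all lengths from $68$ to $97$.

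\subsection{Construction of $\omega^{(2)}$}
We first find the torsion pair of $\rho T$. Let $x_1,x_2,x_3$ be a basis of $K^3$, and define $X\in\cC$ by $X_0=K^3$ and
\[
\begin{array}{lll}
X_{11}=K^3,&X_{12}=K^3,&X_{13}=Kx_2+Kx_3,\\
X_{21}=K^3,&X_{22}=Kx_1+Kx_3,&X_{23}=K(x_1+x_3),\\
X_{31}=Kx_1+Kx_2,&X_{32}=Kx_1+Kx_2,&X_{33}=K(x_1+x_2).
\end{array}
\]

\begin{lemma}\label{shift}
The object $\rho T$ is a tilting module with torsion-free class $\cF':=\Sub X$, and $\cF\subseteq\cF'$.
\end{lemma}
\begin{proof}
Since $N$ is sincere, $\cT$ contains no nonzero projective module. So $T$ has no projective summand, and $\tau T$ is a tilting module. For an indecomposable noninjective module $E$ we have
\[
\Ext(\tau T,E)=0\iff\tau^{-1}E\in\cT\iff\Ext(M,\tau^{-1}E)=0\iff\Ext(N,E)=0 .
\]
For injective $E$ the two outer conditions are trivially true. Thus $\tau T$ is the Bongartz completion of $N$. By (S1), the torsion-free class of $\rho T$ is $\Sub\rho N$.

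On dimension vectors, $\tau$ acts by
\[
(\tau y)_0=y_{11}+y_{21}+y_{31}-y_0,\qquad(\tau y)_{ij}=(\tau y)_0-y_{i1}+y_{i,j+1}\quad(y_{i4}:=0).
\]
From $[N]=(2;2,2,1;2,1,1;1,1,1)$ we get $[\tau N]=(3;3,2,1;2,2,1;3,3,2)$, and so
\[
[\rho N]=(3;3,3,2;3,2,1;2,2,1)=[X].
\]
An endomorphism of $X$ preserves the lines $Kx_i$, $K(x_1+x_2)$ and $K(x_1+x_3)$, so it is a scalar. Thus $X$ is a brick with the class of the indecomposable rigid module $\rho N$. It follows that $X$ is rigid, and therefore $X\simeq\rho N$.

Finally, $N$ is isomorphic to the subsystem of $X$ on the plane spanned by $x_1+x_3$ and $x_1+x_2$. Its lines $D_1,D_2,D_3$ are spanned by $x_2-x_3$, $x_1+x_3$, $x_1+x_2$. Hence $\cF\subseteq\cF'$.
\end{proof}

We need an HN sequence of $\cE:=\cT\cap\cF'$. Let $E\in\cE$, say $E\subseteq X\otimes Y$. We abbreviate $x\otimes Y$ to $xY$. For $\{i,j,k\}=\{1,2,3\}$ we have $U_j\cap U_k\subseteq x_iY$. By $(*)$, there are subspaces $Y_1,Y_2,Y_3\subseteq Y$ such that
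\[
E_0=x_1Y_1\oplus x_2Y_2\oplus x_3Y_3,\qquad U_i=x_jY_j\oplus x_kY_k .
\]
Moreover $E_{23}=(x_1+x_3)Y'$ and $E_{33}=(x_1+x_2)Y''$, with $Y'\subseteq Y_1\cap Y_3$ and $Y''\subseteq Y_1\cap Y_2$. Put $Z:=Y'+Y''$, and let $E'$ be the subsystem of $E$ on
\[
x_1Z\oplus x_2Y''\oplus x_3Y'.
\]

\subsubsection*{The quotient $E/E'$}
It vanishes at the vertices $23$ and $33$. Its central space has a basis as in $(*)$, in which each vector lies in exactly two of the $U_i$. By Lemma \ref{lex}, it is filtered in lexicographic order by the $L(a)$ of level $2$ with $a_2,a_3\le2$. These are the $11$ modules
\begin{equation}\label{eleven}
L(a_1,2,a_3)\ \ (a_1\le2,\ a_3\in\{1,2\}),\qquad
L(3,a_2,a_3)\ \ (a_2\le1,\ a_3\in\{1,2\}),\qquad L(3,2,0).
\end{equation}
They lie in $\cT$ by $(*)$, and the three families embed in $X$ via $x_1$, $x_2$, $x_3$, respectively. So they lie in $\cE$.

\subsubsection*{The submodule $E'$}
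There are subspaces $Z_{12}\subseteq Z_{11}\subseteq Z$, $Z_{21}\subseteq Y''$ and $Z_{32}\subseteq Z$ such that $E'=G(Z)$. Here $G=G(Z)$ is defined by $G_0=x_1Z\oplus x_2Y''\oplus x_3Y'$ and
\[
\begin{array}{lll}
G_{11}=G_{13}\oplus x_1Z_{11},&G_{12}=G_{13}\oplus x_1Z_{12},&G_{13}=x_2Y''\oplus x_3Y',\\
G_{21}=G_{22}\oplus x_2Z_{21},&G_{22}=x_1Z\oplus x_3Y',&G_{23}=(x_1+x_3)Y',\\
G_{31}=x_1Z\oplus x_2Y'',&G_{32}=G_{33}\oplus x_1Z_{32},&G_{33}=(x_1+x_2)Y''.
\end{array}
\]
These formulas define an exact functor on the systems $(Z;Y',Y'',Z_{11},Z_{12},Z_{21},Z_{32})$ with $Z_{12}\subseteq Z_{11}$ and $Z_{21}\subseteq Y''$. Its values lie in $\cE$, by $(*)$ and because $G(Z)\subseteq X\otimes Z$.

The functor $G$ is fully faithful. Indeed, a homomorphism respects the subspaces $U_j\cap U_k$, so it consists of three linear maps, defined on $Z$, $Y''$ and $Y'$. Since it respects $G_{33}$ and $G_{23}$, the last two maps are restrictions of the first. The remaining subspaces $G_{ij}$ then force this map to respect each $Z_{ij}$.

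Apply Lemma \ref{lex} to $Z$, with $Y'$ and $Y''$ listed first. Two subspaces are always spanned by subsets of one basis, and $Z=Y'+Y''$. So only one-dimensional systems with $(Y',Y'')\ne(0,0)$ occur. There are $5$ choices for $(Y',Y'',Z_{21})$, $3$ choices for $(Z_{11},Z_{12})$, and $2$ choices for $Z_{32}$. We obtain an orthogonal sequence of $30$ bricks in $\cE$, which filters $E'$ in the required order.

\subsubsection*{Orthogonality}
Let $\varphi$ be a homomorphism from one of these $30$ bricks to a module $L(a)$ in \eqref{eleven}. It kills $G_{23}$ and $G_{33}$. The central spaces of source and target are both the direct sums of their subspaces $U_j\cap U_k$, and $\varphi$ respects these decompositions. So $\varphi$ kills each of $x_1Y'$, $x_3Y'$, $x_1Y''$ and $x_2Y''$. These spaces span $G_0$, and thus $\varphi=0$.

Hence the $11$ bricks followed by the $30$ bricks form an HN sequence of $\cE$. By Lemmas \ref{shift} and \ref{interval}, we obtain $\omega^{(2)}$.

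\subsection{Construction of $\omega^{(3)}$}
By \eqref{ext}, $\cT$ contains all modules with $E_0=0$. So we need HN sequences of $\cT\cap\cC$. By $(*)$ and Lemma \ref{lex}, the $32$ modules $L(a)$ of level at least $2$ form one.

Take the order $U_2,U_3,U_1$ in Lemma \ref{lex}. Then the last $24$ terms are the $L(a)$ with $a_2\ge2$ and $a_3\ge1$. The modules filtered by them are the objects of $\cC$ with $U_2=U_3=E_0$, which again form a copy of $\cC_7$. Replacing this block by means of Lemma \ref{E7} gives all lengths from $32$ to $61$. This proves Proposition \ref{three}.

\subsection{Construction of a path with any given length}
Let $Q'$ be an orientation of $\Star$, given by $\Sigma_k$ with $0\le k\le h$. For $r\ge0$ we have $\rho^r\Sigma_h=\Sigma_{h+r}$. Concatenate the paths $\omega^{(1)}$, $\omega^{(2)},\rho\omega^{(2)},\dots,\rho^{r-1}\omega^{(2)}$ and $\rho^r\omega^{(3)}$, and add a path \eqref{slices} at each end:
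\[
\Sigma_k\gp A\gp T\gp\rho T\gp\cdots\gp\rho^rT\gp\Sigma_{h+r}[1]\gp\Sigma_k[1].
\]
By Section \ref{sec:silt}, this is a maximal green sequence of $Q'$. If $\omega^{(1)}$ and $\omega^{(3)}$ have lengths $p$ and $q$, then its length is
\[
|k|+p+41r+q+(18+10r-|k|)=p+q+18+51r .
\]
The number $p+q+18$ takes all $59$ values from $118$ to $176$. So $\cL(Q')$ contains every integer $\ge118$.

The tree $\Star$ contains $\aff E_7$. By Main Theorem (1) and Theorem \ref{known}\,(4), every orientation of $\aff E_7$ has sequences of all lengths $8,\dots,159$. By Lemma \ref{concat}\,(2), $\cL(Q')$ contains $10,\dots,161$. Hence $\cL(Q')=\{\ell\in\Z\mid\ell\ge10\}$. A second application of Lemma \ref{concat}\,(2) proves Main Theorem (2).

\section{A proof of Main Theorem (3): failure of invariance}
In this section, we use double arrows to block the construction above. That multiple arrows restrict the order of mutations is known from \cite{BHIT,IZ}. We prove the small case we need directly.

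Orient $\Star$ so that every vertex is a sink or a source, and the center $c$ is a source. Let $y$ be a neighbor of $c$, so that $y$ is a sink. Let $Q$ be obtained by adding a vertex $z$ and four arrows
\[
c\rightrightarrows z\rightrightarrows y .
\]
Then $Q$ is acyclic, with source $c$ and sink $y$. In $\mu_cQ$ the vertex $z$ is a source, so the other ten vertices span a convex orientation of $\Star$. By Main Theorem (2), $\ell(\mu_cQ)=\infty$.

We show that $\ell(Q)=35$. Fix a maximal green sequence of $Q$, and write $\le$ for the order of its terms.

A nonsplit extension $0\to S_z\to R\to S_c\to0$ is not rigid, so it is not a term. Its filtration must therefore be $R\supset S_z\supset0$, which gives $S_c<S_z$. In the same way $S_z<S_y$.

Let $B$ be a term. If $B_c\ne0$, then $S_c$ is a quotient of $B$, so $B\le S_c$. If $B_y\ne0$, then $S_y$ is a submodule of $B$, so $B\ge S_y$. Hence $B_c=0$ or $B_y=0$.

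Suppose that $B_z\ne0$. If $B_y=0$, then $S_z\subseteq B$, so $B\ge S_z>S_c$ and $B_c=0$. Dually, $B_c=0$ implies $B_y=0$. Thus both vanish, and $B=S_z$.

So every term other than $S_z$ is supported on one of the two components of $\Star$ with the edge $cy$ removed. These have types $\mathbf A_7$ and $\mathbf A_3$. Therefore
\[
\ell(Q)\le28+1+6=35 .
\]
Conversely, take a longest sequence for the component $\mathbf A_7$, then $S_z$, then a longest sequence for the component $\mathbf A_3$. By Lemma \ref{concat}\,(1) and Theorem \ref{known}\,(1), this is a maximal green sequence of length $35$. This proves Main Theorem (3).

\begin{remark}
If $\Star$ is replaced by the single arrow $c\to y$, the same argument gives a quiver with three vertices such that $\ell(Q)=3$ and $\ell(\mu_cQ)\ge4$. So invariance already fails in the smallest rank where it can.
\end{remark}

\end{document}
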